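# The Chafee–Infante attractor with time-dependent coefficients: classification by multiple zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the bounded entire solutions of the non-autonomous Chafee–Infante equation, with no smallness, periodicity or continuity assumption on the time dependence. The space-time points where a solution loses zeros are the roots of a real polynomial. We show that this polynomial and one radial coordinate determine the solution, and that all values occur. Hence the pullback attractor is a closed ball, and the skew-product flow on the attractor is conjugate to the product of the base flow and the autonomous Chafee–Infante flow. All nontrivial non-autonomous equilibria are hyperbolic, and all the expected connections exist and are transverse. For nonlocal diffusion, the same coordinates give an explicit, time-preserving semiconjugacy onto the Chafee–Infante flow, without monotonicity or a Lyapunov function.

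## 1. Introduction and results

### 1.1. Previous work

All equations are posed on $(0,\pi)$ with Dirichlet conditions. For $N^2<\lambda<(N+1)^2$, the equation $u_t=u_{xx}+\lambda u-u^3$ has $2N+1$ equilibria [CI] and is Morse–Smale [H, A1]. Its attractor is equivalent to a model flow on the $N$-ball [Mi]. Two lines of work ask how much of this survives when the coefficients vary.

**Nonlocal coefficients.** Moreira and Valero [MV] study

$$u_t=a\Big(\int_0^\pi u_x^2\,dx\Big)u_{xx}+\lambda f(u).\tag{K}$$

Here $f\in C^2$ is odd, $f'(0)=1$, $sf''(s)<0$ for $s\ne0$, and $\limsup_{|s|\to\infty}f(s)/s\le0$. For nondecreasing $a$ and $a(0)N^2<\lambda<a(0)(N+1)^2$, they use connection matrices to obtain a semiconjugacy onto the model, after a reparametrization of time. For nonmonotone $a$, the equilibria are analysed in [CCMV, ACMV]. A non-autonomous version is studied in [CLLM].

**Time-dependent coefficients.** Each solution of (K) solves a Chafee–Infante equation with time-dependent diffusion. The standard model with time-dependent coefficients is

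$$u_t=u_{xx}+\lambda u-\beta(t)u^3,\qquad 0<\beta_1\le\beta(t)\le\beta_2 .\tag{NA}$$

Carvalho, Langa and Robinson [CLR1] constructed $2N$ "non-autonomous equilibria". Broche, Carvalho and Valero [BCV] described the limit sets, proved a gradient structure, and found connections from $0$ to these equilibria. The full connection diagram is known when $\beta$ is close to a constant [BCLR]. For time-periodic equations there are convergence and transversality theorems [CM, CCH].

For general $\beta$, the connections between the non-autonomous equilibria and the description of the attractor are listed as open in the 2026 paper [Ba]. To my knowledge, hyperbolicity of the sign-changing equilibria, transversality and the topological type of the attractor were open as well.

We settle these questions, and we extend the theorem of [MV] by the same method.

### 1.2. Setting

Consider

$$u_t=d(t)u_{xx}+\lambda(t)u-\beta(t)h(u).\tag{1}$$

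We assume that $h\in C^1(\mathbb R)$ is odd, $h'(0)=0$, and $sh'(s)>h(s)$ for $s>0$. Thus $h(s)/s$ increases strictly on $(0,\infty)$ from $0$ to some $h_\infty\in(0,\infty]$.

Fix an integer $N\ge1$ and constants $K\ge1$, $\gamma>0$. Let $\Omega$ be the set of $\omega=(d,\lambda,\beta)\in L^\infty(\mathbb R)^3$ such that

$$K^{-1}\le d,\beta\le K,\qquad |\lambda|\le K,\qquad \lambda\le h_\infty\beta\quad\text{a.e.},\tag{2}$$

and, for all $s\le t$,

$$\int_s^t(\lambda-N^2d)\ge\gamma(t-s)-K,\qquad \int_s^t(\lambda-(N+1)^2d)\le K.\tag{3}$$

With the weak* topology, $\Omega$ is compact and metrizable. It carries the shift flow $\theta_s\omega=\omega(\cdot+s)$. We also write $\theta_s$ for the time shift of solutions.

This setting includes (NA) for every $\lambda\in(N^2,(N+1)^2]$ and every measurable $\beta$. The nonlinearity of (K) corresponds to $\beta=\lambda$ and $h(u)=u-f(u)$.

Let $\mathcal S_\omega$ be the set of bounded solutions of (1) defined for all $t\in\mathbb R$. The pullback attractor and the skew-product attractor (see [CLR2]) are

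$$\mathcal A_\omega(t)=\{u(t):u\in\mathcal S_\omega\},\qquad \mathbb A=\{(\omega,u(0)):u\in\mathcal S_\omega\}\subset\Omega\times H^1_0(0,\pi).$$

### 1.3. The coordinates

Extend solutions to odd functions on $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $Z_u(t)$ be half the number of zeros of $u(t,\cdot)$ on $\mathbb T$. At a point $z=(t,x)$ where $u$ vanishes to order $m$, put $\nu_u(z)=\lfloor m/2\rfloor$. This number is positive exactly at the multiple zeros, where $u=u_x=0$.

For $u\ne0$ define the real polynomial

$$P_u(\zeta)=c\,\zeta^{Z_u(+\infty)}\prod_{(t,x)\in\mathbb R\times\mathbb T}\big(\zeta-e^{-t+ix}\big)^{\nu_u(t,x)}.$$

The real constant $c$ is chosen so that the coefficient vector has Euclidean norm $|P_u|=1$ and $P_u(e^{-t})$ has the sign of $u_x(t,0)$. Put

$$I_u(t)=\int_{-\infty}^t u_x(s,0)^2\,ds,\qquad \tau(u)=\inf\{t:I_u(t)\ge1\}\in[-\infty,\infty],$$

$$\Phi(u)=\frac{P_u}{1+e^{\tau(u)}},\qquad \Phi(0)=0.$$

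Sections 2–4 show that these definitions make sense.

Let $\mathbb B$ be the closed unit ball in the space of real polynomials $c_1\zeta+\dots+c_N\zeta^N$. The model flow on $\mathbb B$ is

$$\psi_s(rP)=\frac{re^s}{1-r+re^s}\;\frac{P(e^{-s}\,\cdot)}{|P(e^{-s}\,\cdot)|},\qquad |P|=1,\quad 0\le r\le1 .$$

Its radial part is $\dot r=r(1-r)$, and its angular part is induced by $\dot c_m=-mc_m$. Up to the choice of eigenvalues, this is the model of [Mi, MV].

### 1.4. Results

**Theorem A (classification and conjugacy).** *Let $\omega\in\Omega$.*

1. *The map $\Phi:\mathcal S_\omega\to\mathbb B$ is a bijection, and $\Phi(\theta_su)=\psi_s\Phi(u)$.*
2. *The map $(\omega,u(0))\mapsto(\omega,\Phi(u))$ is a homeomorphism from $\mathbb A$ onto $\Omega\times\mathbb B$. It conjugates the skew-product flow to $\theta_s\times\psi_s$. In particular, each $\mathcal A_\omega(t)$ is a closed $N$-ball.*
3. *Let $\xi_k\in\mathcal S_\omega$ be the solution with $\Phi(\xi_k)=\zeta^k$. Suppose $\Phi(u)=c_k\zeta^k+\dots+c_j\zeta^j$ with $c_kc_j\ne0$. Then $u(t)-\operatorname{sgn}(c_k)\xi_k(t)\to0$ in $C^1$ as $t\to+\infty$. As $t\to-\infty$, we have $u(t)\to0$ if $|\Phi(u)|<1$, and $u(t)-\operatorname{sgn}(c_j)\xi_j(t)\to0$ if $|\Phi(u)|=1$.*

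The $\pm\xi_k$ are the non-autonomous equilibria. The theorem has the following immediate consequences.

* For $j>k$ and any choice of signs, the solutions connecting $\pm\xi_j$ to $\pm\xi_k$ form an open cell of dimension $j-k$. Those connecting $0$ to $\pm\xi_k$ form an open cell of dimension $N-k+1$. There are no other connections.
* For each $k<N$ and each $t_0$, exactly one solution from $\xi_{k+1}$ to $\xi_k$ loses its zero at time $t_0$.
* There is a continuous $G:\Omega\times\mathbb B\to H_0^1$ such that the bounded entire solutions are exactly $t\mapsto G(\theta_t\omega,\psi_tp)$, $p\in\mathbb B$. Since $G$ is uniformly continuous, an $L^\infty$-small change of $\omega$ within $\Omega$ moves all these solutions by a small amount, uniformly for $t\in\mathbb R$. This is structural stability within $\Omega$.

**Theorem B (hyperbolicity and transversality).** *Let $0\ne u\in\mathcal S_\omega$ and $k=Z_u(+\infty)$. Consider, in $X=L^2(0,\pi)$ or $H_0^1(0,\pi)$, the variational equation*

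$$v_t=d\,v_{xx}+(\lambda-\beta h'(u))v.\tag{4}$$

*Let $S(t)\subset X$ be the space of data at time $t$ whose solutions are bounded forward in time. These solutions decay exponentially. There is a $(k-1)$-dimensional space $U$ of entire solutions, decaying exponentially as $t\to-\infty$, such that $X=U(t)\oplus S(t)$ for all $t$. For $u=\pm\xi_k$ this splitting is an exponential dichotomy on $\mathbb R$, with constants independent of $\omega$.*

Thus $\pm\xi_k$ is hyperbolic of index $k-1$. Along every connection, the backward-decaying and forward-decaying solutions of (4) together span $X$, which is transversality of the unstable and stable manifolds.

Now let $A:H_0^1\to(0,\infty)$ be bounded, bounded away from zero, and Lipschitz on bounded sets, with $A(0)=1$. Consider

$$u_t=d(t)A(u(t))\,u_{xx}+\lambda(t)u-\beta(t)h(u).\tag{5}$$

Let $\mathcal S^A_\omega$ consist of $0$ and the bounded entire solutions with $Z_u\le N$.

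**Theorem C (nonlocal diffusion).** *For every $\omega\in\Omega$, the set $\mathcal S_\omega^A$ is compact, $\Phi$ maps it continuously onto $\mathbb B$, and $\Phi(\theta_su)=\psi_s\Phi(u)$. If $A\ge1$, then $\mathcal S_\omega^A$ contains every bounded entire solution.*

For (K), take $d=a(0)$ and $A(u)=a(\int_0^\pi u_x^2)/a(0)$. When $a$ is nondecreasing, this gives the semiconjugacy of [MV] by an explicit formula, with no change of time, and also at $\lambda=a(0)(N+1)^2$. The theorem also covers nonmonotone $a$, the nonvariational coefficients $a(\int\varphi u)$, and time-dependent nonlocal problems.

We do not prove that $\Phi$ is injective for (K). Two solutions of (K) have different diffusivities, so the zero number does not apply to their difference. The transversality question for (K) raised in [MV] remains open.

### 1.5. The main idea

Suppose two distinct connections from $\xi_j$ to $\xi_k$ have the same multiple zeros. Their difference inherits these zeros, so its zero number drops by at least $j-k$. But the difference leaves $\xi_j$ with zero number at most $j-1$, and it arrives at $\xi_k$ with zero number at least $k$. This is impossible.

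The resulting classification resembles Taubes's classification of vortices by their zeros [T]. I have not found it in the literature even for constant coefficients. The use of zero numbers to separate stable from unstable directions goes back to [H, A1] and, for general time dependence, to [CLM].

## 2. Linear equations

Write $\|\cdot\|$ for the norm of $L^2(\mathbb T)$. We use equations on $\mathbb T$ of the form

$$v_t=D(t)v_{xx}+V(t,x)v,\qquad L^{-1}\le D\le L,\quad |V|\le L,\tag{6}$$

with measurable coefficients. The bi-Lipschitz time change $t\mapsto\int_0^tD$ reduces to $D=1$. Hence the maximum principle holds, and $\|v(t)\|\le e^{L(t-s)}\|v(s)\|$ for $t\ge s$. Moreover, Hölder norms of $v$ and $v_x$ on $[t,t+1]\times\mathbb T$ are bounded by $C\|v(t-1)\|$.

*Convergence* of solutions always means locally uniform convergence of $v$ and $v_x$. A sequence of solutions that is locally bounded in $L^2$ has a convergent subsequence. The limit solves (6) with weak* limits of the coefficients. We pass to subsequences without comment.

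**Lemma 1.** *There is $\Lambda=\Lambda(L)$ such that every entire solution of (6) that is bounded as $t\to-\infty$ satisfies*

$$\|v(t)\|\le\Lambda e^{\Lambda|t-s|}\|v(s)\|\qquad(s,t\in\mathbb R).\tag{7}$$

*Proof.* We use the cone argument from the theory of inertial manifolds. Fix an integer $n\ge2L^2$. Let $p$ and $q$ be the norms of the projections of $v$ on the Fourier modes $|m|\le n$ and $|m|>n$. Then

$$\tfrac12(p^2)'\ge-Dn^2p^2-L\|v\|^2,\qquad \tfrac12(q^2)'\le-D(n+1)^2q^2+L\|v\|^2 .$$

So $y=q^2-p^2$ satisfies

$$\tfrac12y'\le-Dn(n+1)y-(Dn-2L)\|v\|^2\le-Dn(n+1)y.$$

Integrating from $s$ and letting $s\to-\infty$ gives $y\le0$. Thus $\|v\|^2\le2p^2$ and $(p^2)'\ge-Cp^2$. This proves (7) for $t\le s$. The case $t\ge s$ was noted above. ∎

Call an entire solution of (6) *tame* if it satisfies (7). Shifts, multiples and limits of tame solutions are tame. The tame solutions with $\|v(0)\|=1$ form a compact set.

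For a solution $v\not\equiv0$, call a time $t$ *regular* if $v(t,\cdot)$ has only simple zeros. Statements about $Z_v(t)$ always refer to regular times. Orders of vanishing are measured in the parabolic distance $\varrho(t,x)=|t|^{1/2}+|x|$.

The next lemma is a precise form of the zero number theorem [A2, Ch]. We derive it from Poon's theorem [P]: *if $v$, $v_x$ and $V$ are bounded, $v_t=v_{xx}+Vv$ on the line, and $v$ vanishes to infinite order in space-time at one point, then $v\equiv0$.*

**Lemma 2.** *Let $v\not\equiv0$ solve (6) on an open time interval. Then $v$ has a finite integer order at every point, and the following hold.*

*(a) Multiple zeros are isolated, and for regular $s<t$,*
$$Z_v(s)-Z_v(t)=\sum_{z\in(s,t)\times\mathbb T}\nu_v(z).$$

*(b) If $v=u-w$, where $u$ and $w$ are also nonzero solutions of equations (6), then $\nu_v\ge\min(\nu_u,\nu_w)$.*

*(c) If $v$ is odd, then $v_x(t,0)$ vanishes at $t_0$ if and only if $\nu_v(t_0,0)>0$. It changes sign there if and only if $\nu_v(t_0,0)$ is odd.*

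*(d) If solutions $v_n$ of equations (6) converge to $v$, then $\nu_{v_n}\to\nu_v$ locally, as counting measures. For each regular time $t$ of $v$, we have $Z_{v_n}(t)=Z_v(t)$ for large $n$.*

*Proof.* We first find the local form of $v$, by the classical argument of Bers. Take $D=1$ and let the origin be a zero. By Hölder continuity and Poon's theorem, $\alpha^*=\sup\{\alpha:v=O(\varrho^\alpha)\}$ is positive and finite. Choose a noninteger $\alpha>0$ with $\alpha<\alpha^*<\alpha+2$.

After a cutoff, $v=\Gamma*F$ near the origin, where $\Gamma$ is the heat kernel and $F$ is bounded, compactly supported and $O(\varrho^\alpha)$. Subtract from $\Gamma(z-z')$ its Taylor polynomial in $z$ of parabolic degree $n=\lfloor\alpha\rfloor+2$. This polynomial is caloric in $z$. Its terms of degree $i$ are $O(\varrho(z)^i\varrho(z')^{-1-i})$. For $\varrho(z')\ge2\varrho(z)$ the remainder is $O(\varrho(z)^{n+1}\varrho(z')^{-2-n})$.

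The set $\{\varrho\le R\}$ has measure $CR^3$. Integrating separately over $\varrho(z')\le2\varrho(z)$ and over its complement gives $v=Q+O(\varrho^{\alpha+2})$, where $Q$ is a caloric polynomial of degree at most $n$. Since $\alpha^*<\alpha+2$, we have $Q\ne0$. Its lowest homogeneous part is $cH_m$, with $c\ne0$ and

$$H_m(s,y)=\sum_{0\le i\le m/2}\frac{m!}{i!\,(m-2i)!}\,s^iy^{m-2i}.$$

Hence, as $r\downarrow0$,

$$r^{-m}v(r^2s,ry)\to cH_m(s,y)\tag{8}$$

locally uniformly. By interior estimates the $y$-derivatives converge too.

The Hermite polynomial $H_m(-1,\cdot)$ has $m$ simple real zeros. The polynomial $H_m(1,\cdot)$ has no real zero if $m$ is even, and one simple real zero if $m$ is odd. Choose $\kappa>0$ with $H_m(s,\pm1)\ne0$ for $|s|\le\kappa$.

Taking $r=|x|$ in (8) shows that near the origin $v$ has no other zeros with $|t|\le\kappa x^2$. Taking $r=|t|^{1/2}$ shows that in the remaining region $v(t,\cdot)$ has $m$ zeros for small $t<0$ and $m\bmod2$ zeros for small $t>0$, all simple. So multiple zeros are isolated, and the number of zeros drops by $2\nu_v$ at each of them. Summing gives (a).

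The same count holds in any rectangle with $v\neq0$ on the lateral sides and only simple zeros on the top and bottom. These conditions, and the numbers of zeros on the top and bottom, are stable under convergence. This gives (d).

Part (b) holds because the order of a difference is at least the smaller of the two orders. In (c), oddness forces $m=2\nu+1$, and $\partial_yH_m(s,0)$ is a positive multiple of $s^\nu$. ∎

We record two consequences.

First, *a nonzero tame solution has bounded $Z_v$, and so has finitely many multiple zeros.* Indeed, given times $t_n$, let $v^*$ be a limit of $\theta_{t_n}v/\|v(t_n)\|$, and let $t<0$ be regular for $v^*$. For large $n$ we have $Z_v(t_n)\le Z_v(t_n+t)=Z_{v^*}(t)$.

Second, Lemma 2(d) gives the following.

**Limit principle.** *Suppose $Z_v=m$ near $+\infty$, $t_n\to+\infty$, and scalar multiples of $\theta_{t_n}v$ converge to $v^*\not\equiv0$. Then $v^*$ has only simple zeros and $Z_{v^*}\equiv m$. The same holds at $-\infty$.*

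Finally, consider the linearization at zero,

$$v_t=d\,v_{xx}+\lambda v.\tag{9}$$

By (7), a nonzero odd tame solution of (9) is a finite sum

$$v=\sum_m c_m\exp\Big(\int_0^t(\lambda-m^2d)\Big)\sin mx .\tag{10}$$

The highest mode present dominates as $t\to-\infty$, and the lowest dominates as $t\to+\infty$. Their indices are therefore $Z_v(-\infty)$ and $Z_v(+\infty)$.

## 3. The map $\Phi$ is continuous and onto

In this section we work with (5), which includes (1). Put $A_\sigma=1-\sigma+\sigma A$ for $\sigma\in[0,1]$.

**A priori bounds.** Let $u$ solve (5) with $A_\sigma$ in place of $A$, and put $D=dA_\sigma(u)$. By (2) there is a uniform $C_0$ such that $\lambda s-\beta h(s)\le D(s/2+C_0)$ for $s\ge0$.

The function $W(x)=\cos\frac34(x-\frac\pi2)$ is at least $1/3$ on $[0,\pi]$. Therefore $\rho(t)W(x)$ is a supersolution whenever $\rho>0$ and $\rho'=D(3C_0-\rho/16)$. Comparison with $\pm\rho W$ gives a uniform constant $M\ge Ne^K$ such that $|u|\le M$ for every bounded entire solution, and for every forward solution whose initial value is bounded by $N$. We fix $L$ large in terms of $K$, $A$, $h$ and $M$.

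**The Cauchy problem.** For smooth data, existence follows from the Schauder–Tychonoff theorem. One applies it, in the weak* topology, to $D\mapsto dA_\sigma(u^D)$, where $u^D$ solves the semilinear equation with diffusivity $D$. For two solutions $u,w$ with parameters $\sigma,\sigma'$, testing their difference with $-(u-w)_{xx}$ gives

$$\frac{d}{dt}\|(u-w)_x\|^2\le C(1+\|w_{xx}\|^2)\big(\|(u-w)_x\|^2+|\sigma-\sigma'|^2\big).$$

Since $\|w_{xx}\|^2$ is locally integrable, uniqueness and continuous dependence follow.

To accommodate approximate solutions, let $\mathcal K$ be the set of odd entire solutions of

$$u_t=dA_{\sigma(t)}(u)u_{xx}+\lambda u-\chi(t)\beta h(u)$$

such that $|u|\le M$, and $u=0$ or $Z_u\le N$. Here $\omega\in\Omega$ and the measurable functions $\sigma,\chi:\mathbb R\to[0,1]$ are arbitrary. All members of $\mathcal K$ are tame.

**Lemma 3.** *There are $\delta,\mu,C>0$ such that, for $u\in\mathcal K$,*

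$$\|u(t)\|\le\delta\quad\Longrightarrow\quad\|u(s)\|\le Ce^{-\mu(t-s)}\|u(t)\|\ \text{ for all }s\le t.$$

*Proof.* Choose $T$ with $e^{K-\gamma T}<1/2$. By iteration and (7), it suffices to show that $\|u(-T)\|\le\frac12\|u(0)\|$ when $\|u(0)\|$ is small.

Otherwise there are $u_n\in\mathcal K$ violating this with $\|u_n(0)\|\to0$. By (7), $u_n\to0$. Hence $u_n/\|u_n(0)\|$ converges to a tame solution $v$ of (9), for some $\omega\in\Omega$, with $\|v(0)\|=1$, $\|v(-T)\|\ge\frac12$ and $Z_v\le N$. By (10) and (3), $\|v(-T)\|\le e^{K-\gamma T}$, a contradiction. ∎

**Lemma 4.** *The map $\Phi:\mathcal K\to\mathbb B$ is well defined and continuous. It satisfies $\Phi(\theta_su)=\psi_s\Phi(u)$, and $\Phi(-u)=-\Phi(u)$ when $\pm u\in\mathcal K$.*

*If $u\ne0$, then $\Phi(u)\ne0$ and $\|u(t)\|>\delta$ for large $t$. If $|\Phi(u)|<1$, then $u$ decays exponentially as $t\to-\infty$. If $|\Phi(u)|=1$, then $\|u(t)\|>\delta$ for all $t$.*

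*Proof. The polynomial.* The function $\nu_u$ is even in $x$, so $P_u$ is real. Lemma 2(c) shows that the sign normalization is possible. By Lemma 2(a), $P_u$ has degree $Z_u(-\infty)\le N$, and it has exactly $Z_u(t)$ roots in $|\zeta|<e^{-t}$.

Let $u_n\to u\ne0$, and let $Q$ be a limit of $P_{u_n}$. By Lemma 2(d) and Hurwitz's theorem, $Q$ and $P_u$ have the same nonzero roots, with multiplicities. For regular $t$, both have $Z_u(t)$ roots in $|\zeta|<e^{-t}$. Hence $Q=\pm P_u$, and evaluation at $e^{-t}$ gives $Q=P_u$.

*The radius.* By compactness and Lemma 2(c), all odd tame solutions satisfy

$$C^{-1}\|u(t)\|^2\le\int_{t-1}^tu_x(s,0)^2\,ds\le C\|u(t)\|^2.\tag{11}$$

Let $u\ne0$. Lemma 3 forces $\|u(t)\|>\delta$ for large $t$. If this inequality holds for all $t$, then $I_u\equiv\infty$ and $\tau(u)=-\infty$. Otherwise $u$ decays exponentially at $-\infty$. In that case $I_u$ is an increasing homeomorphism from $\mathbb R$ onto $(0,\infty)$, and $\tau(u)$ is finite.

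We claim that $u_n\to u$ in $\mathcal K$ implies $I_{u_n}(t)\to I_u(t)$. If $I_u(t)=\infty$, this is Fatou's lemma. Otherwise, given $\varepsilon<\delta$, choose $s<t$ with $\|u(s)\|<\varepsilon$. Lemma 3 and (11) bound $I_u(s)$, and $I_{u_n}(s)$ for large $n$, by $C\varepsilon^2$. The integrals over $[s,t]$ converge, which proves the claim.

Since $\{\tau<t\}=\{I(t)>1\}$ and $\{\tau>t\}=\{I(t)<1\}$, the function $\tau$ is continuous. Hence so is $\Phi$, including at $u=0$, where $\tau=+\infty$.

Finally, $\tau(\theta_su)=\tau(u)-s$, and $P_{\theta_su}$ is a positive multiple of $P_u(e^{-s}\,\cdot)$. This gives equivariance. Oddness is clear. ∎

**Proposition 5.** *The set $\mathcal S_\omega^A$ is compact and $\Phi(\mathcal S_\omega^A)=\mathbb B$.*

*Proof.* Compactness follows from the a priori bound and Lemma 2(d).

For $n\in\mathbb N$, $\sigma\in[0,1]$ and $q=\sum q_m\zeta^m\in\mathbb B$, define $u_{n,\sigma,q}$ as follows. It equals $\sum q_m\sin mx$ at $t=-n$. It solves (9) for $t<-n$, and it solves (5) with $A_\sigma$ for $t>-n$. A nonzero trigonometric polynomial of degree at most $N$ has at most $2N$ zeros. So $u_{n,\sigma,q}\in\mathcal K$, and

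$$F_{n,\sigma}(q)=\Phi(u_{n,\sigma,q})$$

is continuous in $(\sigma,q)$.

If $|q|=1$, then $\|u_{n,\sigma,q}(-n)\|=\sqrt\pi$. Lemma 3 gives $\|u_{n,\sigma,q}(t)\|>\delta$ for $t\ge T_1-n$, and (11) then gives $\tau\le T_2-n$. The constants $T_1,T_2$ do not depend on $n,\sigma,q$. Thus

$$|F_{n,\sigma}|\ge r_n:=(1+e^{T_2-n})^{-1}\quad\text{on }\partial\mathbb B.$$

The map $F_{n,0}$ is odd, so by Borsuk's theorem its degree at $0$ is odd. By homotopy invariance, $F_{n,1}$ has odd degree at every $p$ with $|p|<r_n$.

Fix $p$ with $|p|<1$. For large $n$ choose $q_n$ with $F_{n,1}(q_n)=p$. A limit $u$ of $u_{n,1,q_n}$ belongs to $\mathcal S^A_\omega$, and $\Phi(u)=p$ by Lemma 4. The image of $\mathcal S_\omega^A$ is compact, so it is all of $\mathbb B$. ∎

## 4. Behaviour as $t\to\pm\infty$

For (NA), results of this kind are in [CLR1, BCV]. We give proofs in our setting.

Put $J_k=(0,\pi/k)$. Call a solution $v$ of (6) *$k$-symmetric* if it is odd, has only simple zeros, is positive for $x\in J_k$, and satisfies $v(t,x+\pi/k)=-v(t,x)$. By Lemma 2(d), a nonzero limit of $k$-symmetric solutions is $k$-symmetric.

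**Lemma 6.** *Let $u\neq0$ be a bounded entire solution of (5). Let $v$ be a limit of $\theta_{t_n}u/\|u(t_n)\|$, where $t_n\to+\infty$ or $t_n\to-\infty$. Let $m$ be the value of $Z_u$, and $\epsilon$ the sign of $u_x(t,0)$, near that end. Then $\epsilon v$ is $m$-symmetric.*

*Proof.* We use the reflection argument of [CM]. By the limit principle, $v$ has only simple zeros and $Z_v\equiv m$. Let $x_1$ be the first positive critical point of $v(0,\cdot)$.

The functions $u(t,x)$ and $u(t,2x_1-x)$ solve the same semilinear equation on $\mathbb T$, with diffusivity $D=dA(u)$. Their difference is therefore a bounded entire solution of an equation (6). By the limit principle, $v(t,x)-v(t,2x_1-x)$ either vanishes identically or has only simple zeros. It has a multiple zero at $(0,x_1)$, so it vanishes identically.

Since $v$ is odd, $v(t,x+2x_1)=-v(t,x)$. The zeros of $v(0,\cdot)$ are exactly the multiples of $2x_1$, so $2x_1=\pi/m$. These zeros persist for all $t$, and there are no others because $Z_v\equiv m$. ∎

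**Lemma 7.** *If $A\ge1$, every nonzero bounded entire solution of (5) has $Z_u\le N$.*

*Proof.* Suppose $j=Z_u(-\infty)\ge N+1$, and let $\epsilon$ be the sign of $u_x(t,0)$ near $-\infty$. Put

$$b(t)=\epsilon\int_{\mathbb T}u\sin jx\,dx,\qquad g(t)=\epsilon\int_{\mathbb T}h(u)\sin jx\,dx.$$

We claim that there are $c>0$ and $t_0$ such that

$$b(t)\ge c\|u(t)\|,\qquad g(t)\ge c\,h(c\|u(t)\|)\qquad(t\le t_0).\tag{12}$$

It suffices to prove this along a subsequence of any sequence $t_n\to-\infty$. By Lemma 6, $\epsilon u(t_n)/\|u(t_n)\|$ converges uniformly to a function with the same sign as $\sin jx$. This gives the first bound.

On the middle third of $J_j$ we have $\epsilon u(t_n)\ge c_1\|u(t_n)\|$ for some $c_1>0$. The set where $\epsilon u(t_n)\sin jx<0$ has measure $o(1)$, and on it $|u(t_n)|\le c_1\|u(t_n)\|$ for large $n$. Since $h$ is odd and increasing, the second bound follows.

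Now $b'=(\lambda-j^2dA(u))b-\beta g$. By (3), for $s\le t_0$,

$$\log b(s)\ge\log b(t_0)-K+\int_s^{t_0}\beta g/b .$$

So $b$, and hence $\|u\|$, is bounded away from zero on $(-\infty,t_0]$. By (12), the integrand is then bounded away from zero. This forces $b(s)\to\infty$ as $s\to-\infty$, a contradiction. ∎

**Proof of Theorem C.** Combine Lemma 4, Proposition 5 and Lemma 7. ∎

*Remark.* Equation (K) has a Lyapunov function [MV, §2], so its limit sets consist of equilibria. Suppose $|\Phi(u)|=1$ and $\Phi(u)=c_k\zeta^k+\dots+c_j\zeta^j$ with $c_kc_j\neq0$. By Lemmas 4 and 6, $u$ runs from equilibria with $j$ nodal intervals to equilibria with $k$ nodal intervals. Their slopes at $0$ have the signs of $c_j$ and $c_k$.

For nondecreasing $a$ there is exactly one equilibrium $\phi_k^\pm$ of each type [MV, Theorem 2.1]. Hence $\Phi^{-1}(\pm\zeta^k)=\{\phi_k^\pm\}$, and we recover all the connections of [MV], now with prescribed multiple zeros.

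From now on $A\equiv1$. By Lemma 7, $\mathcal S_\omega\subset\mathcal K$, and the set $\mathcal S=\{(\omega,u):u\in\mathcal S_\omega\}$ is compact.

We use the following form of the maximum principle twice. Let $y_t=dy_{xx}+Vy+F$ on $(s,s+1)\times J_k$, with Dirichlet conditions and bounded $V$. Suppose that $y(s)\ge0$, $F\ge0$, and $F\ge\eta$ on the middle third of $J_k$. Then

$$y(s+1,x)\ge c\,\eta\sin kx\quad\text{on }J_k,\tag{13}$$

where $c>0$ depends only on $k$, $K$ and $\|V\|_\infty$. Indeed, $y\ge0$, so $e^{\|V\|_\infty(t-s)}y$ is a supersolution of the heat equation with source $F$. Duhamel's formula and Hopf's lemma give (13).

**Lemma 8.** *For $\omega\in\Omega$ and $1\le k\le N$, there is exactly one $k$-symmetric $\xi_k^\omega\in\mathcal S_\omega$ with $\|\xi_k^\omega(t)\|\ge\delta$ for all $t$. It depends continuously on $\omega$, and $\Phi(\xi_k^\omega)=\zeta^k$. Uniformly in $\omega$ and $t$,*

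$$c\sin kx\le\xi_k^\omega\le C\sin kx\ \text{ on }J_k,\qquad |\xi_k^\omega|+|\partial_x\xi_k^\omega|\ge c\ \text{ on }\mathbb T.\tag{14}$$

*The convergence statements of Theorem A(3) hold with these functions.*

*Proof.* Let $\mathcal E_k$ be the set of pairs $(\omega,u)\in\mathcal S$ such that $u$ is $k$-symmetric and $\inf_t\|u(t)\|\ge\delta$. This set is compact and shift invariant, so its members satisfy (14).

*Existence.* Consider the functions $u_{n,0,\zeta^k}$ of Proposition 5. By uniqueness for the Cauchy problem, they are antiperiodic under translation by $\pi/k$. They also have $Z\le k$, so they are $k$-symmetric. Their norms exceed $\delta$ for $t\ge T_1-n$. Any limit gives a member of $\mathcal E_k$ over $\omega$.

*Uniqueness.* Let $u,w$ be two such solutions, and put $\kappa=\sup_{\mathbb R\times J_k}u/w<\infty$. Suppose $\kappa>1$. Then $y=\kappa w-u\ge0$ solves a linear equation on $J_k$ with source

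$$F=\beta\big(h(\kappa w)-\kappa h(w)\big)\ge0.$$

By (14), $F$ is bounded away from zero on the middle third of $J_k$, uniformly in $t$. Then (13) gives $y\ge c'w$ for all $t$, contradicting the definition of $\kappa$. So $u\le w$ on $J_k$, and by exchanging roles $u=w$.

The map $\omega\mapsto\xi_k^\omega$ has compact graph, so it is continuous. Uniqueness gives $\theta_s\xi_k^\omega=\xi_k^{\theta_s\omega}$. By (11), $\tau(\xi_k^\omega)=-\infty$, so $\Phi(\xi_k^\omega)=\zeta^k$.

*Convergence.* Let $\Phi(u)=c_k\zeta^k+\dots+c_j\zeta^j$ with $c_kc_j\ne0$. Near $+\infty$ we have $Z_u=k$, and $u_x(t,0)$ has the sign $\epsilon$ of $c_k$. Let $t_n\to+\infty$ and $\theta_{t_n}\omega\to\omega^*$. By Lemmas 4 and 6, every limit of $\epsilon\,\theta_{t_n}u$ equals $\xi_k^{\omega^*}$. This is also the limit of $\theta_{t_n}\xi^\omega_k$. Hence $u(t)-\epsilon\xi_k^\omega(t)\to0$ in $C^1$.

The same argument applies at $-\infty$ when $|\Phi(u)|=1$. The case $|\Phi(u)|<1$ is covered by Lemma 4. ∎

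## 5. The linearization at $\xi_k$

**Lemma 9.** *Let $\xi=\xi_k^\omega$, and let $v\not\equiv0$ be an odd entire solution of*

$$v_t=d\,v_{xx}+(\lambda-\beta h'(\xi))v.\tag{15}$$

*(a) If $v$ is bounded as $t\to+\infty$, then $Z_v\ge k$.*

*(b) If $v$ is bounded as $t\to-\infty$, then $Z_v\le k-1$.*

*In particular, (15) has no nonzero bounded odd entire solution.*

*Proof.* (a) The function $y=\xi_x$ is a bounded even solution of (15) on $\mathbb T$. It satisfies $\|y(t)\|\ge\|\xi(t)\|\ge\delta$, and $Z_y\ge k$ by Rolle's theorem. For $\alpha\in\mathbb R$ put $m(\alpha)=Z_{y+\alpha v}(+\infty)$.

Choose $t_n\to+\infty$ with $\theta_{t_n}y\to y^*$ and $\theta_{t_n}v\to v^*$. For every $\alpha$, the function $y^*+\alpha v^*$ is nonzero, because its even part is $y^*$. By the limit principle, at $t=0$ it has exactly $2m(\alpha)$ zeros, all simple.

Thus $m$ is locally constant on $\mathbb R$, and $m(\alpha)=m(0)\ge k$. Consequently $Z_{v+y/\alpha}\ge k$ for all $\alpha\ne0$. Letting $\alpha\to\infty$ gives $Z_v\ge k$.

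(b) Let $y^s$ solve (15) for $t\ge s$ with $y^s(s)=\xi(s)$. Since $h'$ is even, $y^s$ is odd and antiperiodic under translation by $\pi/k$. The function $\xi-y^s$ solves (15) with the added source $\beta(\xi h'(\xi)-h(\xi))$, which is positive on $J_k$.

By (13) and (14), $y^s(s+1)\le\vartheta\,\xi(s+1)$ on $J_k$, with $\vartheta<1$ independent of $s$. Iteration gives

$$0\le y^s(t)\le\vartheta^{\lfloor t-s\rfloor}\xi(t)\quad\text{on }J_k.$$

So $y^s(t)\to0$ in $C^1$ as $s\to-\infty$, for fixed $t$.

Suppose that $Z_v(t_1)\ge k$ at a regular time $t_1$. The solution $v$ is bounded in $C^1$ on $(-\infty,t_1]$. By (14) there is $R$, independent of $s\le t_1$, such that both functions $R\xi(s)\pm v(s)$ have exactly $2k$ zeros, all simple, and have positive slope at $0$.

For very negative $s$, the solutions $Ry^s\pm v$ have $Z=Z_v(t_1)\ge k$ at time $t_1$. They therefore have no multiple zero on $[s,t_1]$, and their slopes at $x=0$ stay positive. This gives

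$$|v_x(t_1,0)|<R\,y^s_x(t_1,0).$$

Letting $s\to-\infty$ yields $v_x(t_1,0)=0$, contradicting the regularity of $t_1$. ∎

**Corollary 10.** *Let $v\not\equiv0$ be an odd tame solution of $v_t=dv_{xx}+Vv$.*

*(a) If, as $t\to+\infty$, $v$ is bounded and $V-\lambda+\beta h'(\xi_k^\omega)\to0$ uniformly, then $Z_v\ge k$.*

*(b) If the same two conditions hold as $t\to-\infty$, then $Z_v\le k-1$.*

*Proof.* For (a), choose $t_n\ge n$ with $\|v(t_n)\|\ge\frac12\sup_{t\ge n}\|v(t)\|$. A limit $v^*$ of $\theta_{t_n}v/\|v(t_n)\|$ is nonzero, is bounded for $t\ge0$, and solves (15) for some $\omega^*\in\Omega$. By the limit principle and Lemma 9(a), $Z_v(+\infty)=Z_{v^*}\ge k$. Part (b) is proved in the same way, with $t_n\le-n$ and Lemma 9(b). ∎

## 6. Proof of Theorem A

**Proposition 11.** *The map $\Phi$ is injective on $\mathcal S_\omega$.*

*Proof.* Suppose $u\ne w$ and $\Phi(u)=\Phi(w)$. By Lemma 4 both solutions are nonzero. We have $P_u=P_w$ and $\tau(u)=\tau(w)$. Let $j$ be the degree of $P_u$ and $k$ its order at $0$. Then $\nu_u=\nu_w$, with total mass $j-k$. Also $u_x(t,0)$ and $w_x(t,0)$ have the same sign for all $t$.

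The difference $v=u-w$ is a nonzero bounded entire solution of (6), with $D=d$ and

$$V=\lambda-\beta\int_0^1h'(w+sv)\,ds.$$

Lemma 2(a) and (b) give

$$\nu_v\ge\nu_u,\qquad Z_v(-\infty)-Z_v(+\infty)\ge j-k.\tag{16}$$

By Lemma 8, $u$ and $w$ approach the same one of $\pm\xi_k$ as $t\to+\infty$. Corollary 10(a) gives

$$Z_v(+\infty)\ge k.\tag{17}$$

*Case 1: $|\Phi(u)|=1$.* Then $u$ and $w$ approach the same one of $\pm\xi_j$ as $t\to-\infty$. Corollary 10(b) gives $Z_v(-\infty)\le j-1$. This contradicts (16) and (17).

*Case 2: $|\Phi(u)|<1$.* Then $u,w\to0$ as $t\to-\infty$. For $y\in\{u,w,v\}$ put $m_y=Z_y(-\infty)$, so that $m_u=m_w=j$.

Every limit of $\theta_{t_n}y/\|y(t_n)\|$ with $t_n\to-\infty$ is a tame solution of an equation (9) with $Z\equiv m_y$. By (10), it consists of the single mode $m_y$. Therefore

$$\log\frac{\|y(t-1)\|}{\|y(t)\|}=\int_{t-1}^t(m_y^2d-\lambda)+o(1)\qquad(t\to-\infty).$$

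If $m_v>j$, summation shows that $\|v(-n)\|/\|u(-n)\|$ and $\|v(-n)\|/\|w(-n)\|$ both tend to infinity. This is impossible, since $v=u-w$.

So $Z_v(-\infty)\le j$. Together with (16) and (17), this forces $\nu_v=\nu_u$. By Lemma 2(c), the functions $v_x(t,0)$ and $w_x(t,0)$ have the same zeros and the same sign changes. After exchanging $u$ and $w$ if necessary, they have the same sign. Then

$$|u_x(t,0)|=|w_x(t,0)|+|v_x(t,0)|>|w_x(t,0)|$$

for all but finitely many $t$. Both $I_u$ and $I_w$ are finite, so $I_u>I_w$ everywhere. Hence $\tau(u)<\tau(w)$, a contradiction. ∎

Part (1) of Theorem A now follows from Theorem C with $A\equiv1$ and Proposition 11. Part (3) follows from Lemma 8.

For part (2), consider the two continuous maps on the compact space $\mathcal S$ given by

$$(\omega,u)\mapsto(\omega,u(0))\in\mathbb A,\qquad(\omega,u)\mapsto(\omega,\Phi(u))\in\Omega\times\mathbb B.$$

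The first is a bijection by Lemma 1, applied to differences of solutions. The second is a bijection by part (1). Both are therefore homeomorphisms, and both intertwine the flows. ∎

## 7. Proof of Theorem B

We work in $L^2$ with odd solutions. The statements in $H_0^1$ then follow by parabolic smoothing. Deriving a dichotomy from the absence of bounded solutions is an idea of Sacker and Sell [SS].

**Step 1: the space $U$.** Let $\mathcal C_k\subset\mathcal S$ be the set of pairs $(\tilde\omega,\tilde u)$ with $\tilde u=0$ or $Z_{\tilde u}\ge k$. It is compact and shift invariant. Let $\mathcal T$ be the family of nonzero odd tame solutions $v$ with $Z_v\le k-1$ of the variational equations along members of $\mathcal C_k$.

No $v\in\mathcal T$ is bounded as $t\to+\infty$. For $\tilde u\ne0$ this follows from Lemma 8 and Corollary 10(a). For $\tilde u=0$ it follows from (10) and (3).

The members of $\mathcal T$ with $\|v(0)\|=1$ form a compact set. So there is $T$ such that

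$$\max_{[t,t+T]}\|v\|\ge2\|v(t)\|\qquad(v\in\mathcal T,\ t\in\mathbb R).$$

Iteration and (7) give a uniform $c>0$ with

$$\|v(t)\|\ge c\,2^{(t-s)/T}\|v(s)\|\qquad(v\in\mathcal T,\ t\ge s).\tag{18}$$

Now replace the potential in (4) by $\lambda$ for $t<-n$. Take the span of the entire solutions that equal $\sin x,\dots,\sin(k-1)x$ at $t=-n$. Its nonzero members are bounded as $t\to-\infty$, hence tame, and they have $Z\le k-1$. Choose bases that are orthonormal at $t=0$ and let $n\to\infty$. The limits span a $(k-1)$-dimensional space $U$ of solutions of (4) with $U\setminus\{0\}\subset\mathcal T$.

By (18), these solutions decay exponentially as $t\to-\infty$, and $U(s)\cap S(s)=\{0\}$ for every $s$.

**Step 2: $X=U(s)+S(s)$.** Let $v$ solve (4) for $t\ge s$, with $v(s)\notin U(s)$. In the $k$-dimensional space $\mathbb Rv+U$, choose $y_n$ with $\|y_n(s)\|=1$ and

$$\partial_xy_n(n+i,0)=0\qquad(i=1,\dots,k-1).$$

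Odd solutions have $Z\ge1$, so Lemma 2 gives $Z_{y_n}\ge k$ on $(s,n)$. A limit $y\in\mathbb Rv+U$ is nonzero and has $Z_y\ge k$ on $(s,\infty)$. In particular, $y\notin U$.

Suppose $y$ is unbounded. Choose $t_n\to\infty$ with $\|y(t_n)\|=\max_{[s,t_n]}\|y\|$. A limit of $\theta_{t_n}y/\|y(t_n)\|$ is a nonzero entire solution of an equation (15). It is bounded for $t\le0$ and has $Z\ge k$, contradicting Lemma 9(b).

So $y(s)\in S(s)$, and hence $v(s)\in U(s)+S(s)$.

**Step 3: decay on $S$.** There is $T'$ such that, for $t\ge T'$, every solution of (4) on $[t-T',t+T']$ satisfies

$$\|v(t)\|\le\tfrac12\max_{[t-T',\,t+T']}\|v\|.\tag{19}$$

Otherwise, take a counterexample for each $T'=n$, shift its centre to $0$, and normalize its maximum to $1$. A limit is a nonzero bounded entire solution of an equation (15), contrary to Lemma 9. For $u=\pm\xi_k^\omega$, the same argument gives (19) for all $t$, with $T'$ independent of $\omega$.

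Let $v(s)\in S(s)$, and put $m(t)=\sup_{t'\ge t}\|v(t')\|$. By (19), $m(t+T')\le m(t)/2$ for large $t$. So $v$ decays exponentially.

For $u=\pm\xi_k^\omega$ this inequality holds for all $t\ge s$. Hence $m(s)=\max_{[s,s+T']}\|v\|\le e^{LT'}\|v(s)\|$, and

$$\|v(t)\|\le C\,2^{-(t-s)/T'}\|v(s)\|\qquad(t\ge s),\tag{20}$$

with uniform constants.

It remains to bound the projections in this case. By (18) and (20), fix $\ell$ such that, over time $\ell$, norms in $U$ at least double and norms in $S$ do not increase. For $v\in U$ and $w(s)\in S(s)$,

$$e^{L\ell}\|v(s)+w(s)\|\ge2\|v(s)\|-\|w(s)\|\ge\|v(s)\|-\|v(s)+w(s)\|.$$

So the projection onto $U(s)$ along $S(s)$ has norm at most $1+e^{L\ell}$. Together with (18) and (20), this is the exponential dichotomy. ∎
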